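\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\ee}{\mathbf e}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
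\DeclareMathOperator{\Tail}{Tail}

\title{The size of the singular set in nonlocal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35R11, 28A80}
\keywords{Nonlocal elliptic systems, Partial regularity, Singular sets}

\begin{document}

\begin{abstract}
The singular set of a solution to a quasilinear integro-differential system of order $2s$ in $\R^n$, with ellipticity constant $\Lambda$, has dimension at most $n-2s-\frac2\pi\arcsin(\Lambda^{-2}\sin\pi s)$. Bounded solutions that are discontinuous on Cantor sets show that for large $\Lambda$ this is optimal, up to a factor depending only on $s$ in the last term. For self-adjoint coefficients the same holds with $\Lambda^{-1}$ in place of $\Lambda^{-2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{Singular sets, local and nonlocal}
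This paper asks how large the singular set of a solution to a nonlocal elliptic system can be. We first recall the situation for second order systems
\[
-\Div(A(x,u)Du)=0
\]
with uniformly continuous, uniformly elliptic coefficients. By the theorems of Giusti \& Miranda \cite{GM} and Morrey \cite{Mor}, solutions are H\"older continuous off a closed null set. Higher integrability of the gradient puts the Hausdorff dimension of this set below $n-2$; see \cite{Gia}. After the examples of De Giorgi \cite{DG} and Maz'ya \cite{Maz}, Giusti \& Miranda \cite{GMex} showed that the set may be nonempty even for analytic $A=A(u)$. Their solution has an isolated singularity, and Mal\'y \cite{Maly} later found nonisolated ones.

De Filippis, Mingione \& Nowak \cite{DMN} built the corresponding partial regularity theory for the nonlocal systems
\begin{equation}\label{eq}
-\mathcal L_a u=f\qquad\text{in }\Omega\subset\R^n,
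\end{equation}
where
\[
\langle-\mathcal L_au,\varphi\rangle:=\int_{\R^n}\!\int_{\R^n}\langle a(x,y,u(x),u(y))(u(x)-u(y)),\varphi(x)-\varphi(y)\rangle\frac{\dd x\dd y}{|x-y|^{n+2s}}.
\]
Throughout, $n\ge2$, $0<s<1$, the set $\Omega$ is bounded and open, and $a\colon\R^{2n}\times\R^{2N}\to\R^{N\times N}$ is a Carath\'eodory map.

\begin{definition}\label{defsol}
Let $f\in L^{2n/(n+2s)}(\Omega;\R^N)$. A weak solution to \eqref{eq} is a map $u\in W^{s,2}_{\loc}(\Omega;\R^N)$ with $\int_{\R^n}|u|(1+|x|)^{-n-2s}\dd x<\infty$ such that $\langle-\mathcal L_au,\varphi\rangle=\int_\Omega\langle f,\varphi\rangle\dd x$ for all $\varphi\in W^{s,2}(\R^n;\R^N)$ compactly supported in $\Omega$. Its singular set $\Sigma_u$ consists of the points of $\Omega$ having no neighbourhood in which $u$ agrees a.e.\ with a continuous map.
\end{definition}

Our structural hypotheses are those of \cite{DMN}.
\begin{itemize}
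\item Ellipticity. For some $\Lambda\ge1$, with $|a|$ denoting the operator norm,
\begin{equation}\label{ell}
\Lambda^{-1}|\xi|^2\le\langle a(x,y,v,w)\xi,\xi\rangle,\qquad|a(x,y,v,w)|\le\Lambda.
\end{equation}
\item Invariance under exchange of the two points:
\begin{equation}\label{sym}
a(x,y,v,w)=a(y,x,w,v).
\end{equation}
\item Continuity in the solution. For some modulus of continuity $\omega$,
\begin{equation}\label{cont}
|a(x,y,v_1,w_1)-a(x,y,v_2,w_2)|\le\omega(|v_1-v_2|+|w_1-w_2|).
\end{equation}
\end{itemize}
We call $a$ \emph{self-adjoint} if all the matrices $a(x,y,v,w)$ are symmetric.

For uniformly continuous $a$ and bounded $f$, \cite[Theorem 1.2]{DMN} gives H\"older continuity of $u$ off $\Sigma_u$ and
\begin{equation}\label{old}
\dimH\Sigma_u\le n-2s-\gamma.
\end{equation}
There $\gamma>0$ comes from a nonlocal Gehring lemma. It is not explicit, and it depends on $n,N,s,\Lambda$ and on an integrability exponent for $f$. This leaves two questions: how large is $\gamma$, and is $n-2s$ the true threshold? The second has real content, since for the translation invariant nonlinear systems of order $2s>1$ studied in \cite{DMN2} the threshold improves to $n-2$. The following special case of our results answers both.

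\begin{theorem}[Optimal dimension, model case]\label{model}
Let $n\ge2$ and $0<s<1$.
\begin{enumerate}
\item Let $a$ be uniformly continuous and satisfy \eqref{ell}--\eqref{sym}, and let $f\in L^\infty$. Every weak solution to \eqref{eq} belongs to $C^{0,\beta}_{\loc}(\Omega\setminus\Sigma_u)$ for all $\beta<\min\{2s,1\}$, and
\[
\dimH\Sigma_u\le n-2s-\frac{2\sin\pi s}{\pi\Lambda^2}.
\]
\item There is $c\equiv c(s)$ with the following property. For all $N\ge4$ and $\Lambda\ge c$ there are a H\"older continuous $a=a(v,w)$ satisfying \eqref{ell}--\eqref{cont} and a bounded weak solution to $-\mathcal L_au=0$ with
\[
\dimH\Sigma_u\ge n-2s-\frac{c}{\Lambda^2}.
\]
\end{enumerate}
\end{theorem}

\section{Results}

We work with the more general coefficients of \cite[Theorem 2.7]{DMN}, which need not be continuous in $(x,y)$. We write $(g)_E$ for the average of $g$ over $E$.

\begin{definition}\label{bmo}
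The coefficient $a$ is $(\delta,r_0)$-BMO in $\Omega$ if, for all $v,w\in\R^N$ and all balls $B\subset\Omega$ of radius at most $r_0$, the map $g=a(\cdot,\cdot,v,w)$ satisfies $\bigl(|g-(g)_{B\times B}|\bigr)_{B\times B}\le\delta$.
\end{definition}

\subsection{Upper bounds}
Set
\begin{equation}\label{gamma}
\gamma_*:=\frac2\pi\arcsin(\vartheta\sin\pi s),\qquad
\vartheta:=\begin{cases}\Lambda^{-2}&\text{in general},\\ 2\Lambda/(1+\Lambda^2)&\text{if $a$ is self-adjoint.}\end{cases}
\end{equation}
This number does not depend on $n$ or $N$, and $\frac2\pi\vartheta\sin\pi s\le\gamma_*\le2\min\{s,1-s\}$. Our first result requires no continuity of the coefficients in $(x,y)$.

\begin{theorem}[Explicit higher differentiability]\label{diff}
Assume \eqref{ell}--\eqref{sym} and $f\in L^{n/(2s)}(\Omega)$. Every weak solution to \eqref{eq} belongs to $W^{t,2}_{\loc}(\Omega;\R^N)$ for all $t<s+\gamma_*/2$.
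\end{theorem}

It leads to an explicit form of \eqref{old}, which holds for the upper Minkowski dimension $\overline{\dim}_{\mathcal M}$ as well. Below, $\mathcal M^p$ is the weak $L^p$ space.

\begin{theorem}[Explicit dimension bound]\label{upper}
Assume \eqref{ell}--\eqref{cont}, $0<\beta<\min\{2s,1\}$ and $f\in\mathcal M^{n/(2s-\beta)}(\Omega)$. There is $\delta\equiv\delta(n,N,s,\Lambda,\beta)>0$ such that, if $a$ is $(\delta,r_0)$-BMO in $\Omega$ for some $r_0>0$, then every weak solution to \eqref{eq} belongs to $C^{0,\beta}_{\loc}(\Omega\setminus\Sigma_u)$ and
\[
\overline{\dim}_{\mathcal M}(\Sigma_u\cap\Omega')\le n-2s-\gamma_*\qquad\text{for every }\Omega'\Subset\Omega.
\]
In particular $\dimH\Sigma_u\le n-2s-\gamma_*$.
\end{theorem}

The H\"older continuity in this statement is due to \cite{DMN}. The dimension bound is the new part.

\subsection{Lower bounds}
Scalar equations have no singular set, by the nonlocal De Giorgi--Nash--Moser theory \cite{Kas}. Two components already suffice to make it almost as large as \eqref{old} allows.

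\begin{theorem}[Cantor singular sets, small BMO coefficients]\label{exbmo}
Let $n\ge2$, $N\ge2$, $0<s<1$, $0<\kappa\le1-s$ and $\delta>0$. There exist a closed set $K\subset\R^2$ of dimension $2-2s-\kappa$, a bounded map $u\colon\R^n\to\R^N$ and a coefficient $a$ such that:
\begin{enumerate}
\item in every $\Omega$, the map $u$ is a weak solution to $-\mathcal L_au=0$ with singular set $\Omega\cap(K\times\R^{n-2})$;
\item $a$ satisfies \eqref{ell}--\eqref{cont} with $\Lambda^2=c/\kappa$, where $c\equiv c(s)$;
\item $a$ is $(\delta,r_0)$-BMO for every $r_0$, and is smooth in $(v,w)$ with bounded derivatives.
\end{enumerate}
The coefficient can instead be taken self-adjoint, with $\Lambda=c/\kappa$ in {\rm(2)}.
\end{theorem}

With four components the dependence on $(x,y)$ can be removed altogether.

\begin{theorem}[Cantor singular sets, autonomous coefficients]\label{exaut}
If $N\ge4$, both versions of Theorem \ref{exbmo} hold with {\rm(3)} replaced by:
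\begin{enumerate}
\item[(3$'$)] $a=a(v,w)$ belongs to $C^{sN/60}(\R^{2N})$, and is a constant multiple of the identity for $|v-w|\le1/4$.
\end{enumerate}
\end{theorem}

Thus $a$ is always H\"older continuous, and it has any prescribed number of derivatives when $N$ is large. In \cite[Section 1.3]{DMN2} the gap between $n-2s$ and $n-2$ is attributed to the nondifferentiability of $a$ in $(v,w)$. Theorems \ref{exbmo} and \ref{exaut} show that differentiability alone does not narrow it.

To combine the two directions, fix $\beta$. Let $\mathfrak d$ be the supremum of $\dimH\Sigma_u$ over all solutions covered by Theorem \ref{upper} with given $n,N,s,\Lambda$. Let $\mathfrak d_{\rm sa}$ be the same supremum restricted to self-adjoint coefficients.

\begin{corollary}[Optimal order]\label{two}
There is $c\equiv c(s)$ such that, for all $n\ge2$, $N\ge2$ and $\Lambda\ge c$,
\[
\frac{2\sin\pi s}{\pi\Lambda^2}\le n-2s-\mathfrak d\le\frac c{\Lambda^2},\qquad
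\frac{2\sin\pi s}{\pi\Lambda}\le n-2s-\mathfrak d_{\rm sa}\le\frac c{\Lambda}.
\]
For $N\ge4$ this remains true if only uniformly continuous coefficients are admitted.
\end{corollary}

\subsection{Technical approach}

\subsubsection{A Neumann series}
For Theorem \ref{diff} we compare $a$ with a multiple of the identity, as Meyers \cite{Mey} and Koshelev \cite{Kos} do in the local case. We move differentiability from the test function to the solution by splitting the kernel. This device and the localization are taken from Auscher, Bortz, Egert \& Saari \cite{ABES}. In place of their interpolation argument we use the exact constant relating the Gagliardo and Fourier seminorms. It costs only a factor $1+O(\eps^2)$ when $\eps$ derivatives are moved.

\subsubsection{Transport along a tree}
In the examples we prescribe the solution and a divergence free flux, and then solve for the coefficient, following \cite{DG,Sou,JMS}. Our solution winds around a circle as $x$ approaches $K$, one third of a turn per generation of the Cantor set. Its fractional Laplacian is carried to larger and larger squares, as in the solution of divergence equations on John domains \cite{DRS}. Ellipticity is preserved because the flux is almost orthogonal to $u(x)-u(y)$. Such a flux can be passed on \emph{without amplification} (Lemma \ref{transport}), and this produces the sharp factor $1/\kappa$.

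\subsubsection{Reading the position from the solution}
To pass from $a(x,y)$ to $a(u(x),u(y))$, as in \cite{GMex}, the value $u(x)$ has to determine the surroundings of $x$. These depend on the whole chain of squares containing $x$. We store this chain in a small component of $u$, in the manner of the solenoid \cite{Sma}. Since $u$ is bounded, some distant squares are still confused with nearby ones. Their contribution is removed by a second Neumann series.

\subsection{Related work and open points}
Higher integrability and differentiability for nonlocal equations with measurable kernels were found in \cite{BR,KMS}, and \cite{ABES} gives a short proof. These papers do not give a closed formula for the gain. Balci, Diening, Kassmann \& Lee \cite{BDKL} ask for sharp bounds on it, and construct scalar solutions of limited regularity. Caffarelli \& D\'avila \cite{CD} give a counterexample for fractional systems with a right-hand side of critical growth. We know of no earlier discontinuous solution to $-\mathcal L_au=0$ under \eqref{ell}--\eqref{cont}. Large singular sets for second order fully nonlinear equations have recently been constructed by Chu \cite{Chu}.

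Two points remain open. First, Corollary \ref{two} determines the order in $\Lambda$ of $n-2s-\mathfrak d$, but not its exact value or its behaviour as $s\to0$ or $s\to1$. Second, for $N\in\{2,3\}$ our examples have small BMO coefficients, and we do not know whether uniformly continuous ones exist.

\section{Preliminaries}

\subsection{Notation}
The letters $c,C$ denote constants that may change from line to line. For $\nu=m+\sigma$ with $m\in\mathbb N_0$ and $\sigma\in(0,1]$, the space $C^\nu$ consists of maps with bounded derivatives up to order $m$ whose $m$-th derivatives are $\sigma$-H\"older continuous. For $0<t<1$, with the unitary Fourier transform,
\begin{equation}\label{fourier}
[w]_t^2:=\int_{\R^n}\!\int_{\R^n}\frac{|w(x)-w(y)|^2}{|x-y|^{n+2t}}\dd x\dd y=C_t\int_{\R^n}|\xi|^{2t}|\hat w|^2\dd\xi,
\end{equation}
where, by \cite[Lemma 3.1]{FLS} and the reflection formula,
\[
C_t=\frac{2\pi^{n/2}\,\Gamma(1-t)}{4^t\,t\,\Gamma(n/2+t)}=\frac{2\pi^{n/2+1}}{4^t\sin(\pi t)\,\Gamma(1+t)\,\Gamma(n/2+t)}.
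\]
Since $\Gamma$ is log-convex, $t\mapsto\log(C_t\sin\pi t)$ is concave. Hence, for $0<\eps<\min\{s,1-s\}$,
\begin{equation}\label{concave}
\frac{C_s^2}{C_{s+\eps}C_{s-\eps}}\ge\frac{\sin\pi(s+\eps)\,\sin\pi(s-\eps)}{\sin^2\pi s}=1-\frac{\sin^2\pi\eps}{\sin^2\pi s}.
\end{equation}

\subsection{The $\eps$-regularity theorem}
For $B=B_\varrho(x)$ put
\[
\Tail(w;B):=\varrho^{2s}\!\int_{\R^n\setminus B}\frac{|w(y)|\dd y}{|y-x|^{n+2s}},\qquad
E_u(x,\varrho)^2:=\bigl(|u-(u)_B|^2\bigr)_B+\Tail(u-(u)_B;B)^2.
\]
We use one result from \cite{DMN}. It is applied with $2\Lambda$ in place of $\Lambda$, to match the normalization of $\omega$ used there.

\begin{proposition}[{\cite[Theorems 2.7 and 2.11]{DMN}}]\label{epsreg}
Assume \eqref{ell}--\eqref{cont}, $0<\beta<\min\{2s,1\}$ and $f\in\mathcal M^{n/(2s-\beta)}(\Omega)$. There is $\delta\equiv\delta(n,N,s,\Lambda,\beta)>0$ such that, if $a$ is $(\delta,r_0)$-BMO in $\Omega$ for some $r_0>0$, then there are $\eps_b,\varrho_b>0$ and $R_b\ge1$ with the following property. For every weak solution $u$, the set
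\[
\Omega_u=\{x:\ E_u(x,\varrho)<\eps_b\text{ for some }\varrho<\varrho_b\text{ with }B_{R_b\varrho}(x)\Subset\Omega\}
\]
is open, and $u\in C^{0,\beta}_{\loc}(\Omega_u)$.
\end{proposition}

If $u$ is continuous near $x$, then $E_u(x,\varrho)\to0$ as $\varrho\to0$. Therefore $\Omega_u=\Omega\setminus\Sigma_u$.

\section{Upper bounds: Proof of Theorems \ref{diff} and \ref{upper}}

For a bounded measurable matrix field $b(x,y)$ write
\[
\cB_b(w,\varphi):=\int_{\R^n}\!\int_{\R^n}\langle b(x,y)(w(x)-w(y)),\varphi(x)-\varphi(y)\rangle\frac{\dd x\dd y}{|x-y|^{n+2s}}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{split}
|\cB_b(w,\varphi)|\le\|b\|_\infty[w]_{s+\eps}[\varphi]_{s-\eps},\qquad0\le\eps<\min\{s,1-s\}.
\end{equation}

\begin{lemma}\label{global}
Let $a(x,y)$ satisfy \eqref{ell}, let $0<\eps<\gamma_*/2$, and let $w\in W^{s,2}(\R^n;\R^N)$ satisfy
\begin{equation}\label{dual}
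|\cB_a(w,\varphi)|\le C\|\varphi\|_{W^{s-\eps,2}(\R^n)}\qquad\text{for all }\varphi\in W^{s,2}(\R^n;\R^N).
\end{equation}
Then $w\in W^{s+\eps,2}(\R^n;\R^N)$.
\end{lemma}

\begin{proof}
Let $\sigma=\Lambda^{-3}$, or $\sigma=2\Lambda/(1+\Lambda^2)$ in the self-adjoint case, and put $b=I-\sigma a$. In the first case
\[
|b\xi|^2\le(1-2\sigma\Lambda^{-1}+\sigma^2\Lambda^2)|\xi|^2=(1-\Lambda^{-4})|\xi|^2.
\]
In the second case $|b|\le(\Lambda^2-1)/(\Lambda^2+1)$. In both cases $|b|\le k:=\sqrt{1-\vartheta^2}$. As $\sin\pi\eps<\vartheta\sin\pi s$, inequality \eqref{concave} gives
\[
k_\eps:=k\,\sqrt{C_{s+\eps}C_{s-\eps}}\,/\,C_s<1.
\]
For $v\in W^{s,2}$ let $z=Tv\in W^{s,2}$ solve
\[
(z,\varphi)_{L^2}+\cB_I(z,\varphi)=\cB_b(v,\varphi)\qquad\text{for all }\varphi\in W^{s,2}.
\]
The choice $\varphi=z$ gives $[Tv]_s\le k[v]_s$. If $v\in W^{s+\eps,2}$, choose $\hat\varphi=|\xi|^{2\eps}\mathbf 1_{\{|\xi|<m\}}\hat z$ and put $Y^2=\int_{|\xi|<m}|\xi|^{2s+2\eps}|\hat z|^2\dd\xi$. By \eqref{fourier} and \eqref{split},
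\[
C_sY^2\le k\,[v]_{s+\eps}\,C_{s-\eps}^{1/2}\,Y.
\]
Letting $m\to\infty$ we obtain $[Tv]_{s+\eps}\le k_\eps[v]_{s+\eps}$.

The map $z_0:=w-Tw$ satisfies
\[
(z_0,\varphi)_{L^2}+\cB_I(z_0,\varphi)=(w,\varphi)_{L^2}+\sigma\cB_a(w,\varphi).
\]
By \eqref{dual} the right-hand side is bounded on $W^{s-\eps,2}$, so $z_0\in W^{s+\eps,2}$ by Fourier transform. Now write $w=T^jw+\sum_{i<j}T^iz_0$. We have $[T^jw]_s\to0$, while the sum has $[\,\cdot\,]_{s+\eps}$-seminorm at most $[z_0]_{s+\eps}/(1-k_\eps)$. Fatou's lemma in \eqref{fourier} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
Abbreviate $a=a(x,y,u(x),u(y))$ and fix $0<\eps<\gamma_*/2$. Take a ball $B\Subset\Omega$ and $\eta\in C_c^\infty(B)$. It suffices to verify \eqref{dual} for $w=\eta u$. Expanding the products,
\[
\cB_a(\eta u,\varphi)=\int\langle f,\eta\varphi\rangle\dd x+\iint(\eta(x)-\eta(y))\,\frac{\langle au(y),\varphi(x)\rangle-\langle au(x),\varphi(y)\rangle}{|x-y|^{n+2s}}\dd x\dd y.
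\]
Since $2(s+\eps)<2\le n$, the space $W^{s-\eps,2}(\R^n)$ embeds in $L^{n/(n-2s)}(B)$. This controls the term with $f$.

On $B\times B$ write the numerator as
\[
\langle au(y),\varphi(x)-\varphi(y)\rangle-\langle a(u(x)-u(y)),\varphi(y)\rangle.
\]
As $\eta$ is Lipschitz and $s+\eps<1$, the Cauchy--Schwarz inequality bounds this part of the integral by $C\|u\|_{L^2(B)}[\varphi]_{s-\eps}+C\|u\|_{W^{s,2}(B)}\|\varphi\|_{L^2}$.

Outside $B\times B$ the integrand vanishes unless one point, say $x$, lies in the support of $\eta$ and the other lies outside $B$. It is then at most
\[
C\bigl(|u(y)||\varphi(x)|+|u(x)||\varphi(y)|\bigr)(1+|y|)^{-n-2s}.
\]
This part contributes at most $C\|\varphi\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $\delta$ from Proposition \ref{epsreg}, which gives the H\"older continuity. Fix open sets $\Omega'\Subset\Omega''\Subset\Omega$ and $s<t<s+\gamma_*/2$, so that $t<2s$. Since $f\in L^{n/(2s)}(\Omega)$, Theorem \ref{diff} shows that
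\[
G(z):=1+|u(z)|+\Bigl(\int_{\Omega''}\frac{|u(y)-u(z)|^2}{|y-z|^{n+2t}}\dd y\Bigr)^{1/2}
\]
belongs to $L^2(\Omega'')$. Let $x\in\Omega'$, let $\varrho$ be small, and let $z\in B=B_\varrho(x)$. Then
\[
E_u(x,\varrho)\le c\bigl(|u-u(z)|^2\bigr)_B^{1/2}+c\Tail(u-u(z);B).
\]
The first term is at most $c\varrho^tG(z)$. For $y\notin B$ we have $|y-z|\le2|y-x|$. So the part of the tail inside $\Omega''$ is at most
\[
c\,\varrho^{2s}G(z)\Bigl(\int_{\R^n\setminus B}|y-x|^{2t-4s-n}\dd y\Bigr)^{1/2}\le c\,\varrho^tG(z).
\]
The rest of the tail is at most $C\varrho^{2s}(1+|u(z)|)$. Hence $E_u(x,\varrho)\le C\varrho^tG(z)$, with $C$ independent of $x,z,\varrho$.

If $x\in\Sigma_u\cap\Omega'$ and $\varrho$ is small, uniformly in $x$, then $E_u(x,\varrho)\ge\eps_b$. Chebyshev's inequality gives
\[
|\{z:\dist(z,\Sigma_u\cap\Omega')<\varrho\}|\le|\{G\ge\eps_b/(C\varrho^t)\}|\le C\varrho^{2t}.
\]
Therefore $\overline{\dim}_{\mathcal M}(\Sigma_u\cap\Omega')\le n-2t$, and we let $t\to s+\gamma_*/2$.
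\end{proof}

\section{A Cantor set and a transport problem}\label{sectree}

The examples are built in the plane, and the remaining variables are added in Lemma \ref{weak}. From now on $N\ge2$ and $0<\kappa\le1-s$. The letters $\alpha,\beta$ will denote nodes of a tree, and $c$ depends only on $s$.

\subsection{The tree}
Set
\[
d:=2-2s-\kappa,\qquad\rho:=4^{-1/d},\qquad\rho_*:=4^{-1/(2-2s)},\qquad q:=4\rho^{2-2s}=\rho^\kappa.
\]
Then $\rho_*^2\le\rho<\rho_*<1/2$ and
\begin{equation}\label{gap}
1-q\ge1-2^{-\kappa}\ge\kappa/2.
\end{equation}
Let $Q=(-1,1)^2$, let $z_0,\dots,z_3$ be the points $(\pm\frac12,\pm\frac12)$, and let $S_i\xi=z_i+\rho\xi$. The four squares $S_i\bar Q$ are disjoint and lie in $Q$.

A \emph{node} $\alpha$ is a map of the form $S_\alpha=S_0^{-j}S_{h_1}\cdots S_{h_m}$ with $j,m\ge0$. Its generation is $|\alpha|=m-j\in\Z$, its scale is $r_\alpha=\rho^{|\alpha|}$, and its square is $Q_\alpha=S_\alpha Q$. Every node has four children $S_\alpha S_i$ and exactly one parent, and any two nodes have a common ancestor. We write $\alpha^j$ for the $j$-th ancestor of $\alpha=\alpha^0$. The \emph{letters} $i_1(\alpha),i_2(\alpha),\dots$ of $\alpha$ are defined by
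\[
S_\alpha=S_{\alpha^j}S_{i_j(\alpha)}\cdots S_{i_1(\alpha)}.
\]
The fixed point of $S_0$ lies in $Q$, so the squares $Q_\alpha$ cover $\R^2$. The closed set
\[
K:=\bigcap_{k\in\Z}\ \bigcup_{|\alpha|=k}Q_\alpha
\]
is a locally finite union of similar copies of the attractor of $S_0,\dots,S_3$. Hence $\dimH K=d$ and $\dimH(K\times\R^{n-2})=n-2s-\kappa$; see \cite[Chapters 7 and 9]{Fal}.

\subsection{The level function}
Fix $\zeta\in C_c^\infty(Q;[0,1])$, depending only on $s$, with $\zeta=1$ on $[-\frac12-\rho_*,\frac12+\rho_*]^2$. Each $x\notin K$ lies in a smallest square $Q_\alpha$, and we put
\[
t(x):=|\alpha|-1+\zeta(S_\alpha^{-1}x).
\]
The smooth function $\tau:=\zeta-1+\sum_i\zeta\circ S_i^{-1}$ equals $-1$ outside $Q$ and $1$ on the squares $S_iS_{i'}Q$. Its derivatives are bounded in terms of $s$ and their order. Directly from the definitions,
\begin{equation}\label{chart}
\{|t-k|<1\}=\bigsqcup_{|\alpha|=k}S_\alpha\{|\tau|<1\},\qquad t(S_\alpha\xi)=|\alpha|+\tau(\xi)\quad\text{if }|\tau(\xi)|<1.
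\end{equation}
In particular $t$ is smooth on $\R^2\setminus K$. Put
\[
W:=\{|\tau|\le2/3\},\qquad W':=\{|\tau|\le3/4\}.
\]
The set $W'$ contains a $1/c$-neighbourhood of $W$. Every $x\notin K$ lies in one or two of the sets $S_\alpha W$.

Choose $\phi\in C_c^\infty((-\frac23,\frac23))$ with $\sum_k\phi(\cdot-k)=1$, and set $\chi=\phi\circ\tau$. By \eqref{chart}, the functions $\chi_\alpha=\chi\circ S_\alpha^{-1}$ sum to $1$ on $\R^2\setminus K$.

Let $V$ be the disc with centre $0$ and radius $\frac12(\frac12-\rho_*)$. On $V$ we have $\tau=0$, and $\dist(V,S_iQ)\ge1/c$. We call the disjoint discs $S_\alpha V$ \emph{anchors}. Fix $\psi\in C_c^\infty(V)$, depending only on $s$, with integral $1$.

Identify $\R^N$ with $\C\times\R^{N-2}$ and set
\[
p(t):=(e^{2\pi\ii t/3},0),\qquad u_0(x):=p(t(x)).
\]
On the anchor $S_\alpha V$ the map $u_0$ equals $p(|\alpha|)$. For smooth $w\colon\R^2\setminus K\to\R^N$ let
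\[
\|w\|_*:=\sup_\alpha\|w\circ S_\alpha\|_{C^2(W')},\qquad
\cD w(x):=\mathrm{p.v.}\!\int_{\R^2}\frac{w(x)-w(y)}{|x-y|^{2+2s}}\dd y.
\]
We have $\|u_0\|_*\le c$. For $x\in S_\alpha W$, use Taylor's formula on $|x-y|<r_\alpha/c$ and the bound $|w|\le\|w\|_*$ elsewhere. This gives
\begin{equation}\label{basic}
\sup_{\varsigma>0}\Bigl|\int_{|x-y|>\varsigma}\frac{w(x)-w(y)}{|x-y|^{2+2s}}\dd y\Bigr|\le\frac{c\|w\|_*}{r_\alpha^{2s}},\qquad
\int_{\R^2}\frac{|w(x)-w(y)|^2}{|x-y|^{2+2s}}\dd y\le\frac{c\|w\|_*^2}{r_\alpha^{2s}}.
\end{equation}

\subsection{Fluxes}
\begin{definition}\label{flux}
A flux of size $L$ is a measurable map $H\colon(\R^2\setminus K)^2\to\R^N$ such that $H(x,y)=-H(y,x)$, $|H|\le L$, and
\[
\langle H(x,y),u_0(x)-u_0(y)\rangle=0,\qquad H(x,y)=0\quad\text{if }|u_0(x)-u_0(y)|<1/2.
\]
Its divergence is $\Div H(x):=\int_{\R^2}H(x,y)|x-y|^{-2-2s}\dd y$.
\end{definition}

Since $|H|\le4L|u_0(x)-u_0(y)|^2$, this integral converges absolutely by \eqref{basic}.

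Let $\cX_0$ be the space of bounded families $F=(F_\alpha)$ of continuous maps $F_\alpha\colon\R^2\to\R^N$ vanishing outside $W$, with the supremum norm $\|F\|_0$. Such a family represents the function
\[
\Xi F(x):=\sum_\alpha r_\alpha^{-2s}F_\alpha(S_\alpha^{-1}x).
\]
For smooth $w$ with $\|w\|_*<\infty$ define $b(w)\in\cX_0$ by $b(w)_\alpha(\xi):=-r_\alpha^{2s}\chi(\xi)\,\cD w(S_\alpha\xi)$. Then
\begin{equation}\label{source}
\Xi b(w)=-\cD w,\qquad\|b(w)\|_0\le c\|w\|_*.
\end{equation}

We now construct a flux that sends $F_\alpha$ to the anchors of $\alpha^1$ and $\alpha^2$. For $k\in\Z$ and $\xi\in W'$, the points $p(k+\tau(\xi))$, $p(k-1)$ and $p(k-2)$ lie on a circle and are uniformly separated. Hence the vectors
\[
e_{k,l}(\xi):=\ii\bigl(p(k+\tau(\xi))-p(k-l)\bigr),\qquad l=1,2,
\]
form a basis of $\C$ over $\R$, with uniform bounds. Let $\Pi_{k,2}(\xi)$ be the projection of $\R^N$ onto $\R e_{k,2}(\xi)$ along $\R e_{k,1}(\xi)\oplus\R^{N-2}$, and let $\Pi_{k,1}=I-\Pi_{k,2}$. These maps are smooth in $\xi$, $3$-periodic in $k$, and bounded by $c$. Moreover, for $\xi\in W$,
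\begin{equation}\label{orth}
\operatorname{range}\Pi_{k,l}(\xi)\perp p(k+\tau(\xi))-p(k-l),\qquad|p(k+\tau(\xi))-p(k-l)|\ge2\sin\tfrac\pi9>\tfrac12.
\end{equation}
For $F\in\cX_0$ and $l=1,2$ put
\begin{equation}\label{Aal}
A_{\alpha,l}(\xi,\eta):=\rho^{-2sl}\,|S_{i_l(\alpha)}\cdots S_{i_1(\alpha)}\xi-\eta|^{2+2s}\,\psi(\eta)\,\Pi_{|\alpha|,l}(\xi)F_\alpha(\xi),
\end{equation}
which is zero unless $(\xi,\eta)\in W\times V$. Then define
\[
A(x,y):=\sum_\alpha\sum_{l=1}^2A_{\alpha,l}(S_\alpha^{-1}x,S_{\alpha^l}^{-1}y),\qquad H_F(x,y):=A(x,y)-A(y,x).
\]
Finally, define $\cP\colon\cX_0\to\cX_0$ by
\begin{equation}\label{P}
(\cP F)_\beta:=\psi\sum_{l=1}^2\Bigl(\frac q4\Bigr)^l\sum_{\alpha:\,\alpha^l=\beta}\int_W\Pi_{|\alpha|,l}(\xi)F_\alpha(\xi)\dd\xi.
\end{equation}

\begin{lemma}[Transport without amplification]\label{transport}
The map $H_F$ is a flux of size $c\|F\|_0$, and $\Div H_F=\Xi(F-\cP F)$. The operator $I-\cP$ is invertible on $\cX_0$, with $\|(I-\cP)^{-1}\|\le c/\kappa$.
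\end{lemma}

\begin{proof}
At each $(x,y)$ at most four terms of $A$ are nonzero. So $H_F$ is a flux of the stated size, by \eqref{chart} and \eqref{orth}. If $\beta=\alpha^l$, $x=S_\alpha\xi$ and $y=S_\beta\eta$, then
\[
\frac{A_{\alpha,l}(\xi,\eta)}{|x-y|^{2+2s}}=r_\alpha^{-2s}r_\beta^{-2}\,\psi(\eta)\,\Pi_{|\alpha|,l}(\xi)F_\alpha(\xi).
\]
Integrating in $y$ and summing over $l$ gives $r_\alpha^{-2s}F_\alpha(\xi)$. Integrating in $x$ gives
\[
r_\beta^{-2s}\psi(\eta)\,\rho^{(2-2s)l}\int_W\Pi_{|\alpha|,l}F_\alpha\dd\xi,
\]
and $\rho^{2-2s}=q/4$. This proves the formula for $\Div H_F$.

Clearly $\|\cP\|\le c$, and $\cP$ takes values among the families $\psi\mu=(\psi\mu_\alpha)$ with $\mu_\alpha\in\R^N$. We compute $\cP$ on such a family. Put $e_k=\ii(p(k)-p(k-1))$, so that $e_{k+3}=e_k$. On $V$ we have $e_{k,1}=e_k$ and $e_{k,2}=-e_{k+1}$. Write
\[
\mu_\alpha=\mu'_\alpha e_{|\alpha|}+\mu''_\alpha e_{|\alpha|+1}+\mu'''_\alpha,\qquad\mu'_\alpha,\mu''_\alpha\in\R,\quad\mu'''_\alpha\in\R^{N-2}.
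\]
The first and third summands are sent to $\beta=\alpha^1$, where $e_{|\alpha|}=e_{|\beta|+1}$. The second is sent to $\beta=\alpha^2$, where $e_{|\alpha|+1}=e_{|\beta|}$. Let $\cA$ denote the average over the four children. In these coordinates $\cP$ acts as
\begin{equation}\label{perm}
(\mu',\mu'',\mu''')\longmapsto(q^2\cA^2\mu'',\ q\cA\mu',\ q\cA\mu''').
\end{equation}
Since $\cA$ does not increase the supremum norm, $\|\cP^j\|\le cq^{j-1}$ for $j\ge1$. Summing the series and using \eqref{gap} completes the proof.
\end{proof}

\subsection{From fluxes to coefficients}\label{secalg}
Given $L\ge1$, consider the open set
\[
\cO:=\{(z,H)\in\R^{2N}:\ |z|>1/4,\ |H|<2L,\ |\langle H,z\rangle|<|z|^2/4\}.
\]
It is stable under multiplication of $H$ by numbers in $[0,1]$. For $(z,H)\in\cO$ write $e=z/|z|$ and $H/|z|=m e+h$ with $h\perp e$. Then $|m|<1/4$ and $|h|\le8L$. With $(h\otimes e)\xi=\langle e,\xi\rangle h$, define
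\begin{align*}
\mathsf a_1(z,H)&:=I+m\,e\otimes e+h\otimes e-e\otimes h,\\
\mathsf a_2(z,H)&:=I+m\,e\otimes e+h\otimes e+e\otimes h+2\,h\otimes h.
\end{align*}
Both maps are smooth, and $\mathsf a_2$ is a symmetric matrix. Each $\mathsf a\in\{\mathsf a_1,\mathsf a_2\}$ satisfies
\begin{equation}\label{alg}
\mathsf a(z,H)z=z+H,\qquad\mathsf a(-z,-H)=\mathsf a(z,H),\qquad\mathsf a(z,0)=I.
\end{equation}
Using $2XY+2Y^2\ge-X^2/2$ in the case of $\mathsf a_2$, we find
\[
\langle\mathsf a\xi,\xi\rangle\ge\tfrac14|\xi|^2,\qquad|\mathsf a_1|\le10L,\qquad|\mathsf a_2|\le140L^2.
\]
Multiplying the coefficient by a positive constant does not change the homogeneous system. After such a normalization, \eqref{ell} holds with
\begin{equation}\label{Lambda}
\Lambda^2=40L\quad\text{for }\mathsf a_1,\qquad\Lambda^2=560L^2\quad\text{for }\mathsf a_2.
\end{equation}

Our solutions have the form
\begin{equation}\label{small}
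u=u_0+\eps u_1,\qquad u_1\text{ smooth on }\R^2\setminus K,\qquad\eps\|u_1\|_*\le\frac1{200L}.
\end{equation}
If $H$ is a flux of size $L$, then Definition \ref{flux} and \eqref{small} give
\begin{equation}\label{slack}
|\langle H(x,y),u(x)-u(y)\rangle|\le\tfrac1{100},\qquad H(x,y)=0\quad\text{if }|u(x)-u(y)|<\tfrac13.
\end{equation}
So $(u(x)-u(y),H(x,y))\in\cO$ whenever $H(x,y)\ne0$.

\begin{lemma}\label{weak}
Let $u$ be as in \eqref{small}, and let $H$ be a flux with $\cD u+\Div H=0$ on $\R^2\setminus K$. Let $a$ be a bounded coefficient such that
\[
a(x,y,u(x),u(y))(u(x)-u(y))=u(x)-u(y)+H(x,y)\qquad\text{for }x,y\notin K.
\]
Extend $u$ and $a$ to $\R^n$, independently of the last $n-2$ space variables. Then in every $\Omega$ the map $u$ is a weak solution to $-\mathcal L_au=0$, and $\Sigma_u=\Omega\cap(K\times\R^{n-2})$.
\end{lemma}

\begin{proof}
Let first $n=2$. The sum of $r_\alpha^{2-2s}$ over the descendants of a fixed node is a multiple of $\sum_jq^j<\infty$. Hence the right-hand sides in \eqref{basic} are locally integrable functions of $x$. In particular, for every ball $B$,
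\begin{equation}\label{energy}
\int_B\int_{\R^n}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\dd y\dd x<\infty.
\end{equation}
Put $G(x,y)=u(x)-u(y)+H(x,y)$. For $\varphi\in C_c^\infty$, antisymmetry gives
\[
\iint_{|x-y|>\varsigma}\frac{\langle G(x,y),\varphi(x)-\varphi(y)\rangle}{|x-y|^{2+2s}}\dd x\dd y
=2\int\Bigl\langle\varphi(x),\int_{|x-y|>\varsigma}\frac{G(x,y)\dd y}{|x-y|^{2+2s}}\Bigr\rangle\dd x.
\]
As $\varsigma\to0$, the left-hand side tends to $\langle-\mathcal L_au,\varphi\rangle$ by \eqref{energy}. The right-hand side tends to $0$ by \eqref{basic} and dominated convergence.

For $n>2$ we use the identity
\[
\int_{\R^{n-2}}(|z|^2+|z'|^2)^{-(n+2s)/2}\dd z'=C|z|^{-2-2s}.
\]
It gives \eqref{energy} in $\R^n$. By Fubini's theorem it also reduces the equation tested with $\varphi$ to the planar one tested with $\int\varphi(\cdot,x')\dd x'$. By \eqref{energy} and density, the equation extends to all the test functions of Definition \ref{defsol}.

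The map $u$ is smooth off $K$. Every neighbourhood of a point of $K$ contains anchors of three consecutive generations. On them $u$ is within $1/200$ of the three distinct points $p(0),p(1),p(2)$. So all points of $K$ are singular.
\end{proof}

\section{Small BMO coefficients: Proof of Theorem \ref{exbmo}}

Fix a unit vector $\ee\in\R^N$ and let
\[
u_1(x):=\sum_\alpha\chi_\alpha(x)\,(S_\alpha^{-1}x)_1\,\ee,\qquad u=u_0+\eps u_1.
\]
Then $\|u_1\|_*\le c$, and on the anchors
\begin{equation}\label{anchor}
u(S_\beta\eta)=p(|\beta|)+\eps\eta_1\ee,\qquad\eta\in V.
\end{equation}
Put $F=(I-\cP)^{-1}b(u)$ and $H=H_F$. By \eqref{source} and Lemma \ref{transport}, $\cD u+\Div H=0$. Moreover $H$ is a flux of size $L=c/\kappa\ge1$ for every $\eps\le1$. Fix $\eps>0$ so that \eqref{small} holds.

For $\varsigma>0$ take $\Phi\in C_c^\infty(\R^N;[0,1])$, supported in $\{|v|<\varsigma\}$, with $\Phi(0)=1$. With $\mathsf a=\mathsf a_1$ or $\mathsf a_2$, define
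\[
a(x,y,v,w):=\mathsf a\bigl(u(x)-u(y),\ \Phi(v-u(x))\,\Phi(w-u(y))\,H(x,y)\bigr)
\]
when $x,y\notin K$ and $H(x,y)\ne0$. Set $a=I$ otherwise. This is well defined by \eqref{slack}. It satisfies \eqref{sym} by \eqref{alg}, and it is smooth in $(v,w)$ with bounded derivatives. Lemma \ref{weak} gives assertion (1). Formula \eqref{Lambda} gives assertion (2) in both versions.

It remains to check Definition \ref{bmo}. Fix $v,w$ and a disc $B$ of radius $r$. Suppose that $x,y\in B$ and $a(x,y,v,w)\ne I$. Then one of the two points lies in an anchor $S_\beta V$, and the other lies in the square of a child of $\beta$. Hence $r_\beta\le cr$ and $S_\beta V\subset cB$. In addition, the value of $u$ at the first point is within $\varsigma$ of $v$ or of $w$. By \eqref{anchor}, this confines that point to a subset of $S_\beta V$ of relative measure at most $c\varsigma/\eps$. Since the anchors are disjoint,
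\[
\bigl(|a(\cdot,\cdot,v,w)-I|\bigr)_{B\times B}\le cL^2\varsigma/\eps.
\]
The mean oscillation is at most twice this quantity. A ball of $\R^n$ lies in a cylinder of comparable volume over a disc, so the same bound holds in $\R^n$ with a constant depending also on $n$. Taking $\varsigma$ small proves (3). \qed

\section{Autonomous coefficients: Proof of Theorem \ref{exaut}}

Let $M$ be the largest odd integer not exceeding $N-3$, so that $M\ge N/5$. We may assume $N=M+3$, since a zero component can be appended to $u$ and a constant diagonal entry to $a$. Set
\begin{equation}\label{nu}
\theta:=8^{-1/M},\qquad\nu:=sM/12\ge sN/60,\qquad\text{so that}\quad\theta^{-4\nu}=2^s\le\rho^{-s}.
\end{equation}
The construction has two parameters. The first is a multiple $R\ge6$ of $3$, fixed in Step 2. The second is $\eps>0$, fixed in Step 3. We write $[\alpha]$ for the class of $|\alpha|$ modulo $R$. In Steps 1 and 2 the constants $C$ may depend on $s,\kappa,M$, but not on $R$.

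\subsection{Step 1: Labels}
Let $\ee_1,\dots,\ee_M$ be the standard basis of $\R^M$. Define a linear map by $\Theta\ee_j=\ee_{j+1}$ for $j<M$ and $\Theta\ee_M=\ee_1/8$. For $j\ge0$ we have $|\Theta^j|\le1$ and $|\Theta^{-j}|\le8\theta^{-j}$. The \emph{label} of $\alpha$ is
\begin{equation}\label{label}
\lambda_\alpha:=\sum_{j\ge0}i_{j+1}(\alpha)\,\Theta^j\ee_1=i_1(\alpha)\ee_1+\Theta\lambda_{\alpha^1}\in[0,4]^M.
\end{equation}
Its coordinates are expansions in base $8$ with digits in $\{0,1,2,3\}$. So its first coordinate lies in $[i_1(\alpha),i_1(\alpha)+\frac37]$. Also, if the first $j$ letters of two nodes do not all agree, their labels are at distance at least $\theta^j/2$.

By mollification we obtain smooth functions $\phi_\omega$ on $\R^M$, indexed by the words $\omega\in\{0,1,2,3\}^j$, with the following properties. They have disjoint supports, and $\|\phi_\omega\|_{C^\nu}\le C\theta^{-\nu j}$. Moreover $\phi_\omega(\lambda_\alpha)$ equals $1$ if the letters of $\alpha$ begin with $\omega$, and $0$ otherwise.

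Let $\cX_\nu\subset\cX_0$ consist of the families of the form
\[
F_\alpha(\xi)=G_{[\alpha]}(\xi,\lambda_\alpha),
\]
where the maps $G_k\in C^\nu(\R^2\times\R^M;\R^N)$, $k\in\Z/R\Z$, vanish for $\xi\notin W$. Let $\|F\|_\nu$ be the infimum of $\max_k\|G_k\|_{C^\nu}$ over all such representations. This is a Banach space, being the quotient of a Banach space by a closed subspace.

\begin{lemma}\label{glue}
Divide the nodes into classes according to $[\alpha]$ and the first $J$ letters. Suppose that $F_\alpha(\xi)=G(\xi,B\lambda_\alpha+b)$ on each class, where $G$, the matrix $B$ and the vector $b$ depend on the class. Suppose also that $G$ vanishes for $\xi\notin W$, that $\|G\|_{C^\nu}\le1$, and that $|B|\le8\theta^{-J}$. Then $\|F\|_\nu\le C\theta^{-2\nu J}$.
\end{lemma}

\begin{proof}
For each $k$, sum the maps $\phi_\omega(\lambda)G(\xi,B\lambda+b)$ over the words $\omega$ of length $J$. Each factor has $C^\nu$ norm at most $C\theta^{-\nu J}$, and the summands have disjoint supports.
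\end{proof}

By \eqref{label}, the label of a descendant of $\beta$ at depth $m$ is $\Theta^m\lambda_\beta$ plus a constant determined by the path. Since $|\Theta^m|\le1$, the operator \eqref{P} is bounded on $\cX_\nu$, and the powers of $\cA$ in \eqref{perm} are uniformly bounded in the $C^\nu$ norm. As in Lemma \ref{transport}, we conclude that
\begin{equation}\label{Pnu}
\|(I-\cP)^{-1}\|_{\cX_\nu\to\cX_\nu}\le C.
\end{equation}

\subsection{Step 2: Copying the flux}
Say that $\beta$ has \emph{type} $(j,m)$ relative to $\alpha$ if the smallest common ancestor of the two nodes is $\alpha^j=\beta^m$. Their distance in the tree is then $j+m$. The nodes of type $(j,m)$ are indexed by at most $4^m$ words, which describe the path from $\alpha^j$ down to $\beta$. By \eqref{label},
\begin{equation}\label{affine}
\lambda_\beta=\Theta^{m-j}\lambda_\alpha+b,
\end{equation}
where $b$ depends only on this word and on the first $j$ letters of $\alpha$.

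If $j+m\ge2$, then $\dist(S_\alpha W',S_\beta W')\ge r_{\alpha^j}/c$. Indeed, if $j,m\ge1$, the two sets lie in different children of $\alpha^j$. Otherwise one of the nodes is $\alpha^j$ itself, and in its coordinates the two sets lie in $\{|\tau|\le3/4\}$ and $\{\tau=1\}$. Consequently the kernel
\[
k_{\alpha\beta}(\xi,\eta):=\frac{r_\alpha^{2s}r_\beta^2}{|S_\alpha\xi-S_\beta\eta|^{2+2s}}
\]
and each of its derivatives are bounded on $W'\times W'$ by $C\rho^{2sj+2m}$. Since $4\rho^2=q\rho^{2s}$,
\begin{equation}\label{count}
4^m\rho^{2sj+2m}\le\rho^{2s(j+m)}.
\end{equation}

Write $\beta\sim\beta'$ if $[\beta]=[\beta']$ and the first $R$ letters of $\beta$ and $\beta'$ agree. Distinct equivalent nodes are at distance at least $R$ in the tree. To see this, note that either their generations differ by at least $R$, or their generations agree and their $R$-th ancestors are distinct.

We copy each term \eqref{Aal} to all equivalent anchors:
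\begin{equation}\label{Atilde}
\tilde A(x,y):=\sum_\alpha\sum_{l=1}^2\sum_{\beta\sim\alpha^l}A_{\alpha,l}(S_\alpha^{-1}x,S_\beta^{-1}y),\qquad\tilde H_F(x,y):=\tilde A(x,y)-\tilde A(y,x).
\end{equation}
The anchors are disjoint, and $u_0$ takes the same value on equivalent anchors because $3$ divides $R$. So $\tilde H_F$ is again a flux of size $c\|F\|_0$. By Lemma \ref{transport} and a change of variables,
\begin{equation}\label{divtilde}
\Div\tilde H_F=\Xi(F-\cP F+\cE F),
\end{equation}
where
\[
(\cE F)_\alpha(\xi):=\sum_{l=1}^2\Biggl[\ \sum_{\substack{\beta\sim\alpha^l\\ \beta\ne\alpha^l}}\int A_{\alpha,l}(\xi,\eta)k_{\alpha\beta}(\xi,\eta)\dd\eta
-\sum_{\substack{\beta:\ \beta^l\sim\alpha\\ \beta^l\ne\alpha}}\int A_{\beta,l}(\eta,\xi)k_{\alpha\beta}(\xi,\eta)\dd\eta\Biggr].
\]

\begin{lemma}\label{error}
The norm of $\cE$, on $\cX_0$ and on $\cX_\nu$, is at most $C\sum_{j+m\ge R-2}\rho^{s(j+m)}$.
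\end{lemma}

\begin{proof}
Every $\beta$ in the two sums has a type $(j,m)$ with $j+m\ge R-2$. The bound on $\cX_0$ follows from \eqref{count}.

Now let $F\in\cX_\nu$ be represented by maps $G_k$ with $\|G_k\|_{C^\nu}\le1$. Fix one of the two sums, the index $l$, a type $(j,m)$ and a word of length $m$. For each $\alpha$, let $\beta$ be the node reached from $\alpha^j$ along this word. Consider the family whose $\alpha$-entry is the term corresponding to $\beta$. This entry is understood to be zero if $\beta$ does not have type $(j,m)$ or does not occur in the sum.

The following data depend only on $[\alpha]$ and the first $J:=j+R+2$ letters of $\alpha$: whether the term occurs, the class $[\beta]$, the kernel $k_{\alpha\beta}$, the letters appearing in \eqref{Aal}, and the affine map \eqref{affine}. In \eqref{Aal} the factor multiplying $F_\alpha$ is smooth on $W'\times V$ with bounded derivatives, because $\dist(V,S_iQ)\ge1/c$. Lemma \ref{glue} therefore bounds the norm of our family by $C\rho^{2sj+2m}\theta^{-2\nu J}$.

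Since $J\le2(j+m)+4$, formula \eqref{nu} gives $\theta^{-2\nu J}\le C\rho^{-s(j+m)}$. We sum over the words using \eqref{count}, and then over the types.
\end{proof}

By Lemma \ref{transport}, Lemma \ref{error} and \eqref{Pnu}, we can now fix $R$ so that $(I-\cP)^{-1}\cE$ has norm at most $1/2$ on both spaces. Then $I-\cP+\cE$ is invertible on $\cX_\nu$ and on $\cX_0$, and
\begin{equation}\label{inverse}
\|(I-\cP+\cE)^{-1}\|_{\cX_0\to\cX_0}\le c/\kappa.
\end{equation}

\subsection{Step 3: The solution}
Choose smooth functions $g_1,g_2\colon[0,1]\to[0,1]$ with
\[
g_1=0\text{ on }[0,0.25],\quad g_1=1\text{ on }[0.45,1],\quad g_2=0\text{ on }[0,0.55],\quad g_2=1\text{ on }[0.75,1].
\]
For $x\notin K$ let $Q_\beta$ be the smallest square containing $x$, and let $\sigma=\zeta(S_\beta^{-1}x)$. Define
\begin{equation}\label{Xl}
\begin{aligned}
\ell(x)&:=(1-g_1(\sigma))\lambda_{\beta^1}+g_1(\sigma)\lambda_\beta\in[0,4]^M,\\
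X(x)&:=(1-g_2(\sigma))S_{\beta^1}^{-1}x+g_2(\sigma)S_\beta^{-1}x\in Q.
\end{aligned}
\end{equation}
Thus, on entering a square, we first switch the label and then the coordinates. With values in $\C\times\C\times\R^{M-1}=\R^N$, set
\begin{equation}\label{u}
u:=\Bigl((1+\eps\ell_1)e^{2\pi\ii t/3},\ \eps\bigl(X+Re^{2\pi\ii t/R}\bigr),\ \eps\ell_2,\dots,\eps\ell_M\Bigr)=u_0+\eps u_1.
\end{equation}
For $\xi\in W'$, $i=i_1(\alpha)$ and $\lambda=\lambda_\alpha$, formulas \eqref{Xl} read
\begin{align*}
\ell(S_\alpha\xi)&=\lambda+\bigl(1-g_1(\zeta(\xi))\bigr)\bigl(\Theta^{-1}(\lambda-i\ee_1)-\lambda\bigr)+\sum_{h=0}^3g_1(\zeta(S_h^{-1}\xi))(h\ee_1+\Theta\lambda-\lambda),\\
X(S_\alpha\xi)&=\xi+\bigl(1-g_2(\zeta(\xi))\bigr)(S_i\xi-\xi)+\sum_{h=0}^3g_2(\zeta(S_h^{-1}\xi))(S_h^{-1}\xi-\xi).
\end{align*}
So $u_1$ is smooth off $K$ and $\|u_1\|_*<\infty$. Moreover,
\[
\chi(\xi)\,u(S_\alpha\xi)=U_{[\alpha],i_1(\alpha)}(\xi,\lambda_\alpha)
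\]
for finitely many maps $U_{k,i}\in C_c^\infty(\R^2\times\R^M)$ that vanish for $\xi\notin W$.

We claim that $b(u)\in\cX_\nu$. On $S_\alpha W$ write $\cD u=\sum_\beta\cD(\chi_\beta u)$. For the six nodes $\beta$ with $j+m\le1$,
\[
r_\alpha^{2s}\cD(\chi_\beta u)(S_\alpha\xi)=(r_\alpha/r_\beta)^{2s}\,\bigl(\cD U_{[\beta],i_1(\beta)}(\cdot,\lambda_\beta)\bigr)(S_\beta^{-1}S_\alpha\xi),
\]
which is smooth in $(\xi,\lambda_\beta)$. For the other nodes,
\[
r_\alpha^{2s}\cD(\chi_\beta u)(S_\alpha\xi)=-\int k_{\alpha\beta}(\xi,\eta)\,U_{[\beta],i_1(\beta)}(\eta,\lambda_\beta)\dd\eta.
\]
Multiply by $\chi(\xi)$ and apply Lemma \ref{glue} with $J=j+1$, as in the proof of Lemma \ref{error}. By \eqref{count} and \eqref{nu}, the terms of type $(j,m)$ have total norm at most $C\rho^{s(j+m)}$. This is summable, and the claim follows.

Now put
\[
F:=(I-\cP+\cE)^{-1}b(u)\in\cX_\nu,\qquad H:=\tilde H_F.
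\]
By \eqref{source} and \eqref{divtilde}, $\cD u+\Div H=0$. If $\eps\|u_1\|_*\le1$, then $\|u\|_*\le c$. By \eqref{source} and \eqref{inverse}, $H$ is then a flux of size $L=c/\kappa\ge1$, with $c$ depending only on $s$. We fix $\eps\in(0,1/5)$ so that \eqref{small} holds.

\subsection{Step 4: Recovering the position from the value}
\begin{lemma}\label{decode}
For each $k\in\Z/R\Z$ there are smooth maps $\varpi_k\colon\R^N\to\R$ and $D_k\colon\R^N\to\R^2\times\R^M$ with the following property. For every function $G(\xi,\lambda)$ vanishing for $\xi\notin W$ and every $x\notin K$,
\[
\varpi_k(u(x))\,G\bigl(D_k(u(x))\bigr)=\sum_{[\alpha]=k}G(S_\alpha^{-1}x,\lambda_\alpha).
\]
\end{lemma}

\begin{proof}
Regard \eqref{u} as a function of
\[
(t,X,\ell)\in(\R/R\Z)\times\{|X|<2\}\times(-5,5)^M.
\]
It is a diffeomorphism onto an open subset of $\R^N$. Indeed, its first entry determines $\ell_1$ and $t$ modulo $3$. The $R/3$ remaining candidates for $Re^{2\pi\ii t/R}$ are at mutual distance at least $2R\sin(3\pi/R)\ge12$. So the second entry determines $t$ modulo $R$ and $X$. The triple $(t(x),X(x),\ell(x))$ stays in a compact subset of the domain. Hence every smooth function of this triple is a smooth function of $u(x)$.

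Let $x=S_\alpha\xi$ with $|\tau(\xi)|<4/5$. We show that $(\xi,\lambda_\alpha)$ is a smooth function of $(\tau,X,\ell)$, where $\tau=t(x)-|\alpha|$ and the function does not depend on $\alpha$.

If $|\tau|\le1/4$, then $(\xi,\lambda_\alpha)=(X,\ell)$.

Suppose that $1/5<|\tau|<4/5$, and let $\beta,\sigma$ be as in \eqref{Xl}. Then $\beta=\alpha$ and $\sigma=1+\tau$ if $\tau<0$, while $\beta^1=\alpha$ and $\sigma=\tau$ if $\tau>0$. Put $i=i_1(\beta)$. For $\sigma\le0.55$ we have $X\in S_i\bar Q$. For $\sigma\ge0.45$ we have $\ell_1\in[i,i+\frac37]$. In each case the four possible sets are compact and disjoint. So $i$ and $z_i$ are given by smooth functions of $(\sigma,X,\ell)$. With $g_1,g_2$ evaluated at $\sigma$,
\[
X=(1-g_2)z_i+\bigl((1-g_2)\rho+g_2\bigr)S_\beta^{-1}x,\qquad
\ell=g_1\,i\,\ee_1+\bigl((1-g_1)I+g_1\Theta\bigr)\lambda_{\beta^1}.
\]
The eigenvalues of $\Theta$ are the $M$-th roots of $1/8$. None of them lies in $(-\infty,0]$, because $M$ is odd. So these equations can be solved smoothly for $S_\beta^{-1}x$ and $\lambda_{\beta^1}$. They then give $S_{\beta^1}^{-1}x=z_i+\rho S_\beta^{-1}x$ and $\lambda_\beta=i\ee_1+\Theta\lambda_{\beta^1}$, and hence $(\xi,\lambda_\alpha)$.

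A partition of unity in $\tau$ joins these formulas. We obtain $D_k$ with $D_k(u(S_\alpha\xi))=(\xi,\lambda_\alpha)$ for $[\alpha]=k$ and $\xi\in W'$. Let $\varpi_k\circ u$ be a smooth function of $t$ modulo $R$ that equals $1$ for $|t-k|\le2/3$ and $0$ for $|t-k|\ge3/4$. The stated identity follows from \eqref{chart}.
\end{proof}

\subsection{Step 5: The coefficient}
Let the maps $G_k$ represent $F\in\cX_\nu$. For $v,w\in\R^N$ define
\begin{multline*}
A^\sharp(v,w):=\sum_{k\in\Z/R\Z}\ \sum_{l=1}^2\ \sum_{\omega\in\{0,1,2,3\}^{R+2}}\varpi_k(v)\,\varpi_{k-l}(w)\,\phi_\omega(\lambda)\,\phi_{(\omega_{l+1},\dots,\omega_{l+R})}(\lambda')\\
\times\rho^{-2sl}\,|S_{\omega_l}\cdots S_{\omega_1}\xi-\eta|^{2+2s}\,\psi(\eta)\,\Pi_{k,l}(\xi)G_k(\xi,\lambda),
\end{multline*}
where $(\xi,\lambda)=D_k(v)$ and $(\eta,\lambda')=D_{k-l}(w)$. This is a finite sum of maps that are locally of class $C^\nu$. Apply Lemma \ref{decode} in each variable and compare with \eqref{Atilde}. The result is $A^\sharp(u(x),u(y))=\tilde A(x,y)$. So $H^\sharp(v,w):=A^\sharp(v,w)-A^\sharp(w,v)$ satisfies
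\[
H^\sharp(u(x),u(y))=H(x,y)\qquad\text{for }x,y\notin K.
\]

Let $\mathcal U$ be the closure of the range of $u$, and consider the compact set
\[
\mathcal C:=\{(v,w)\in\mathcal U\times\mathcal U:\ |v-w|\ge1/3\}.
\]
By \eqref{slack} and continuity, $\mathcal C$ lies in the open set where $(v-w,H^\sharp(v,w))\in\cO$. Choose a smooth $\Psi(v,w)=\Psi(w,v)$ with values in $[0,1]$, compactly supported in this open set and equal to $1$ on $\mathcal C$. With $\mathsf a=\mathsf a_1$ or $\mathsf a_2$, put
\[
a(v,w):=\mathsf a\bigl(v-w,\ \Psi(v,w)H^\sharp(v,w)\bigr)
\]
on the open set, and $a=I$ elsewhere.

Then $a\in C^\nu(\R^{2N})$, and $a=I$ for $|v-w|\le1/4$. By \eqref{alg}, $a$ satisfies \eqref{sym}. By \eqref{alg} and \eqref{slack},
\[
a(u(x),u(y))(u(x)-u(y))=u(x)-u(y)+H(x,y)\qquad\text{for all }x,y\notin K.
\]
Lemma \ref{weak} and \eqref{Lambda}, with $L=c/\kappa$, complete the proof. \qed

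\section{Two-sided bounds: Proof of Theorem \ref{model} and Corollary \ref{two}}

A uniformly continuous coefficient satisfies \eqref{cont}, and for every $\delta$ it is $(\delta,r_0)$-BMO for some $r_0$. A bounded $f$ is admissible in Theorem \ref{upper} for every $\beta$. Since $\gamma_*\ge\frac2\pi\vartheta\sin\pi s$ and $2\Lambda/(1+\Lambda^2)\ge1/\Lambda$, Theorem \ref{upper} gives Theorem \ref{model}(1) and the left-hand inequalities in Corollary \ref{two}.

Conversely, let $c$ be the larger of the constants in Theorems \ref{exbmo} and \ref{exaut}. Take $\kappa=c/\Lambda^2$, or $\kappa=c/\Lambda$ in the self-adjoint case. Then $\kappa\le1-s$ once $\Lambda$ is large in terms of $s$. Apply Theorem \ref{exbmo} with the threshold $\delta$ of Theorem \ref{upper}, or Theorem \ref{exaut} if $N\ge4$. After a translation, $\Omega$ meets $K\times\R^{n-2}$, and self-similarity gives $\dimH\Sigma_u=n-2s-\kappa$. This proves the remaining assertions. \qed

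\begin{thebibliography}{99}

\bibitem{ABES} P. Auscher, S. Bortz, M. Egert, O. Saari, Nonlocal self-improving properties: a functional analytic approach. \emph{Tunis. J. Math.} 1, 151--183 (2019).

\bibitem{BDKL} A.Kh. Balci, L. Diening, M. Kassmann, H.-S. Lee, Nonlocal Meyers' example. arXiv:2505.07786 (2025).

\bibitem{BR} R.F. Bass, H. Ren, Meyers inequality and strong stability for stable-like operators. \emph{J. Funct. Anal.} 265, 28--48 (2013).

\bibitem{CD} L. Caffarelli, G. D\'avila, Interior regularity for fractional systems. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36, 165--180 (2019).

\bibitem{Chu} B. Chu, On singular sets of fully nonlinear uniformly elliptic equations. arXiv:2608.18217 (2026).

\bibitem{DMN} C. De Filippis, G. Mingione, S. Nowak, Partial regularity in nonlocal systems I. \emph{Adv. Math.} 502, 111152 (2026).

\bibitem{DMN2} C. De Filippis, G. Mingione, S. Nowak, Partial regularity in nonlocal systems II. arXiv:2602.18848 (2026).

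\bibitem{DG} E. De Giorgi, Un esempio di estremali discontinue per un problema variazionale di tipo ellittico. \emph{Boll. Un. Mat. Ital. (IV)} 1, 135--137 (1968).

\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka, K. Schumacher, A decomposition technique for John domains. \emph{Ann. Acad. Sci. Fenn. Math.} 35, 87--114 (2010).

\bibitem{Fal} K. Falconer, \emph{Fractal geometry}, 2nd ed. Wiley (2003).

\bibitem{FLS} R.L. Frank, E.H. Lieb, R. Seiringer, Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators. \emph{J. Amer. Math. Soc.} 21, 925--950 (2008).

\bibitem{Gia} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}. Annals of Mathematics Studies 105 (1983).

\bibitem{GMex} E. Giusti, M. Miranda, Un esempio di soluzioni discontinue per un problema di minimo relativo ad un integrale regolare del calcolo delle variazioni. \emph{Boll. Un. Mat. Ital. (IV)} 1, 219--226 (1968).

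\bibitem{GM} E. Giusti, M. Miranda, Sulla regolarit\`a delle soluzioni deboli di una classe di sistemi ellittici quasi-lineari. \emph{Arch. Ration. Mech. Anal.} 31, 173--184 (1968/69).

\bibitem{JMS} O. John, J. Mal\'y, J. Star\'a, Nowhere continuous solutions to elliptic systems. \emph{Comment. Math. Univ. Carolin.} 30, 33--43 (1989).

\bibitem{Kas} M. Kassmann, A priori estimates for integro-differential operators with measurable kernels. \emph{Calc. Var.} 34, 1--21 (2009).

\bibitem{Kos} A. Koshelev, \emph{Regularity problem for quasilinear elliptic and parabolic systems}. Lecture Notes in Mathematics 1614, Springer (1995).

\bibitem{KMS} T. Kuusi, G. Mingione, Y. Sire, Nonlocal self-improving properties. \emph{Anal. PDE} 8, 57--114 (2015).

\bibitem{Maly} J. Mal\'y, Nonisolated singularities of solutions to a quasilinear elliptic system. \emph{Comment. Math. Univ. Carolin.} 29, 421--426 (1988).

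\bibitem{Maz} V. Maz'ya, Examples of nonregular solutions of quasilinear elliptic equations with analytic coefficients. \emph{Funct. Anal. Appl.} 2, 230--234 (1968).

\bibitem{Mey} N.G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa (III)} 17, 189--206 (1963).

\bibitem{Mor} C.B. Morrey, Partial regularity results for non-linear elliptic systems. \emph{J. Math. Mech.} 17, 649--670 (1968).

\bibitem{Sma} S. Smale, Differentiable dynamical systems. \emph{Bull. Amer. Math. Soc.} 73, 747--817 (1967).

\bibitem{Sou} J. Sou\v{c}ek, Singular solutions to linear elliptic systems. \emph{Comment. Math. Univ. Carolin.} 25, 273--281 (1984).

\end{thebibliography}
\end{document}
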